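# Two-forms and small semistable bundles on surfaces, without gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the Witten conjecture, Brussee computed the generic rank of the Mukai–Tyurin two-forms on moduli spaces of rank 2 sheaves and proved the existence of semistable bundles of small expected dimension. We give short direct proofs. The rank is found by a first-order deformation argument on an arbitrary canonical curve. Existence then follows from an identity for 2×2 matrices.

## 1. Results and background

Let $X$ be a smooth complex projective surface with $p_g>0$ and canonical class $K$. Fix a line bundle $L$ and an ample divisor $H$. Let $M_k$ be the moduli space of Gieseker $H$-semistable rank 2 sheaves with determinant $L$ and $c_2=k$, and put
$$d(k)=4k-L^2-3\chi(\mathcal O_X).$$
Each $\omega\in H^0(K)$ defines the Mukai–Tyurin two-form $\tau(\omega)(a,b)=\int_X\operatorname{tr}(ab)\wedge\omega$ on the smooth stable locus of $M_k$.

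Write $X$ as an iterated blow-up of its minimal model, and let $E_i$ be the total transforms of the exceptional curves. Let $\operatorname{odd}(L)$ be the number of $i$ with $L\cdot E_i$ odd. We consider two cases.

* **(G)** $X$ is of general type. Let $e$ be whichever of $\operatorname{odd}(L)$ and $\operatorname{odd}(L)+1$ has the parity of $d(k)$.
* **(E)** $X\to\mathbb P^1$ is elliptic, $q(X)=0$, and $L$ is numerically a rational multiple of the fibre. Let $e=p_g-1$.

**Theorem A.** *For $k\gg0$ and every $\omega\ne0$, the kernel of $\tau(\omega)$ at a general point of $M_k$ has dimension $e$. Equivalently, the largest $\rho$ with $\tau(\omega)^\rho\neq0$ is*
$$\rho=\left\lfloor\tfrac12\big(d(k)-\operatorname{odd}(L)\big)\right\rfloor\ \text{ in case (G)},\qquad \rho=2k-2p_g-1\ \text{ in case (E)}.$$

**Theorem B.** *There is a slope $H$-semistable rank 2 vector bundle $V$ with $\det V=L$ and $d(c_2(V))\le e+2$. Thus $d(c_2(V))\le\operatorname{odd}(L)+3$ in case (G), and $d(c_2(V))\le p_g+1$ in case (E).*

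Theorem A is Brussee's Theorem 3 [Br], where $\rho$ is called the rank. Theorem B(G) is his Theorem 1. His Theorem 2 is the elliptic case, printed with the bound $n+p_g-1$, where $n$ is the number of multiple fibres. Theorem B(E) implies this for $n\ge2$. For $n=0$ and $n=1$ the printed statement has counterexamples (§6), and the bound his argument gives is also $p_g+1$.

### Previous proofs

Algebraic proofs of Theorem A were known for K3 surfaces (Mukai [Mu]) and under smoothness or reducedness hypotheses on a connected canonical curve (O'Grady [O1], Li [Li]; see [HL, §10.4]). Brussee removed these hypotheses and remarked that an algebraic proof seemed to be unavailable.

His proofs use:

* the Kronheimer–Mrowka structure theorem and the blow-up formula;
* the Seiberg–Witten invariants of surfaces;
* the Witten conjecture (Feehan–Leness [FL]);
* the Kobayashi–Hitchin correspondence and Morgan's comparison of gauge-theoretic and algebraic Donaldson invariants.

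Göttsche, Nakajima and Yoshioka [GNY] later proved Witten's formula for projective surfaces, using Mochizuki's wall-crossing and Nekrasov's partition function. Recent bounds of the type in Theorem B still rest on that formula [BGJK]. I know of no earlier proof of either theorem in full that avoids it.

### What is new

The proofs below use none of these tools, and no enumerative invariants or virtual classes. The new steps are Proposition 2, which treats all canonical curves at once, including reducible and non-reduced ones, and Proposition 3, which deduces existence from the rank. Brussee's assumption $q=0$ in (G) and his condition on the multiplicities in (E) turn out to be unnecessary.

Besides textbook material, we use only the standard asymptotic description of $M_k$, on which the earlier proofs of Theorem A also draw.

**Fact** (Donaldson, Gieseker–Li [GL], O'Grady [O2]; see [O3, (0.1), (0.3), (1.1)]). *For $k\gg0$, the projective scheme $M_k$ is nonempty and irreducible of dimension $d(k)$. Its general point is a stable vector bundle $V$ with $H^0(\mathcal End_0V\otimes K^2)=0$. If the sheaves in $M_k$ have odd Euler characteristic, they are all stable and there is a universal family.*

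## 2. General bundles on a canonical curve

Fix $\omega\neq0$, with divisor $D$. For a rank 2 bundle $V$, write $\mathfrak g=\mathcal End_0V$. Call $V$ *good* if $H^0(\mathfrak g(2K))=0$. Since $K$ is effective, this also gives $H^0(\mathfrak g)=H^0(\mathfrak g(K))=0$, so good bundles are simple and unobstructed.

Each good bundle therefore lies in a family of good bundles with fixed determinant over a smooth irreducible variety $S$, whose Kodaira–Spencer maps $T_sS\to H^1(\mathfrak g)$ are isomorphisms. By a *general* bundle we mean a general member of any such family. Stability plays no further role until §5.

Let $e(V)$ be the dimension of the kernel of the skew form $\tau(\omega)$ on $H^1(\mathfrak g)$. By Serre duality, this is the kernel of $\omega:H^1(\mathfrak g)\to H^1(\mathfrak g(K))$. So, as in [O1],
$$e(V)=h^0(D,\mathfrak g(D)),\qquad e(V)\equiv d(c_2(V))\pmod 2. \tag{1}$$
Since $H^2(\mathfrak g(-D))=H^0(\mathfrak g(2K))^*=0$, we also have that
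$$H^1(X,\mathfrak g)\to H^1(Z,\mathfrak g)\ \text{ is onto for every divisor }0<Z\le D. \tag{2}$$

Such a curve $Z$ is Gorenstein, with dualizing sheaf $K_Z=\mathcal O_Z(D+Z)$. A *rational* section on $Z$ is one defined outside a finite set. A *zero* of a section is a point where its value in the fibre is zero. We will use that every nonzero element of $\mathfrak{sl}_2(\mathbb C)$ has a one-dimensional centralizer.

**Lemma 1.** *Fix $0<Z\le D$ and a line bundle $P$ on $Z$. Let $V$ be general, let $t\in H^0(Z,\mathfrak g\otimes P)$ be general, and suppose that $t$ has finitely many zeros. Then every $u\in H^0(Z,\mathfrak g\otimes K_ZP^{-1})$ has the form $u=ft$, where $f$ is a rational section of $K_ZP^{-2}$ with no poles on the normalization of $Z_{\rm red}$.*

*Proof.* After shrinking $S$, the spaces $H^0(Z,\mathfrak g\otimes P)$ form a vector bundle $\Sigma\to S$ compatible with base change. By (2), $t$ extends to every first-order deformation of $V|_Z$ with fixed determinant. Moreover, every such extension is induced by a tangent vector to $\Sigma$.

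We begin with the Petri argument of Brill–Noether theory. Since $t$ always extends, $[\xi,t]=0$ in $H^1(Z,\mathfrak g\otimes P)$ for all $\xi\in H^1(Z,\mathfrak g)$. The Serre pairing gives
$$\langle\xi,[t,u]\rangle=\langle[\xi,t],u\rangle=0,$$
so $[t,u]=0$. The bracket is an isomorphism $\Lambda^2\mathfrak g\to\mathfrak g$. Hence $u=ft$ away from the zeros of $t$.

Suppose $f$ has a pole at a point of the normalization lying over $p\in Z$. Trivialize all bundles near $p$. In a local coordinate $z$ on the normalization,
$$t=z^mt_0+\cdots,\qquad u=z^\ell u_0+\cdots,\qquad t_0,u_0\ne0,\quad 0\le\ell<m.$$
As $(V,t)$ is a general point of $\Sigma$, the multiplicities of the zeros of $t$ on the normalization are locally constant on $\Sigma$. So the nearby sections have the form $(z-z(\sigma))^mv(z,\sigma)$, for $\sigma\in\Sigma$. Every first-order variation of $t$ therefore satisfies
$$\dot t\in\mathbb C\,z^{m-1}t_0\pmod{z^m}. \tag{3}$$
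A first-order change of trivialization alters $\dot t$ only by a multiple of $z^m$.

Now take any $\eta\in\mathfrak{sl}_2(\mathbb C)$. Deform $V|_Z$ by regluing it with $1+\varepsilon f\eta$ on a punctured neighbourhood of $p$, where $\varepsilon^2=0$. Near $p$, the section $t$ becomes
$$t+\varepsilon[f\eta,t]=t+\varepsilon[\eta,u],$$
which is regular on $Z$. So (3) holds for $\dot t=[\eta,u]$. Taking the coefficient of $z^\ell$, we find that the plane $[\mathfrak{sl}_2,u_0]$ lies in the line $\mathbb Ct_0$. This is a contradiction. ∎

## 3. Minimal surfaces of general type

Suppose $X$ is minimal of general type. Then $D$ is numerically connected:
$$A\cdot(D-A)>0\quad\text{for }0<A<D. \tag{4}$$
Indeed, write $A\equiv\lambda K+\xi$ with $\xi\cdot K=0$. Then $0\le\lambda\le1$ and $A\cdot(D-A)=\lambda(1-\lambda)K^2-\xi^2$, so the Hodge index theorem gives (4).

We will use Riemann–Roch on a curve $Y\subset X$ in the form
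$$\chi(\mathcal O_Y(A))=A\cdot Y-\tfrac12Y\cdot(Y+D),\qquad\chi(Y,\mathfrak g(A))=3\chi(\mathcal O_Y(A)).$$
Vanishing of a section on a divisor can be tested at the generic points of the divisor. So a section that vanishes on two divisors vanishes on their maximum.

**Proposition 2.** *For general $V$, the space $W=H^0(D,\mathfrak g(D))$ has dimension at most 1.*

*Proof.* Assume $W\ne0$. For $B\le D$, the elements of $W$ vanishing on $D-B$ form the subspace $H^0(B,\mathfrak g(B))$. Choose $B$ minimal such that this subspace is nonzero. By minimality, each of its nonzero elements has finitely many zeros as a section of $\mathfrak g(B)|_B$. Fix one such element $s$.

*Step 1: a decomposition $D=Z+2G+C$.* Put
$$U=H^0(B,\mathfrak g(D))=H^1(B,\mathfrak g(B))^*.$$
Since $\chi(B,\mathfrak g(B))=-\frac32B\cdot(D-B)\le0$ and $s\neq0$, we have $U\neq0$. Let $G<B$ be the largest divisor, possibly zero, on which all of $U$ vanishes. Put $Z=B-G$. Then
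$$U=H^0(Z,\mathfrak g(D-G))=H^1(Z,\mathfrak g(B))^*,$$
and a general $t\in U$ has finitely many zeros as a section of $\mathfrak g(D-G)|_Z$.

Every element of $W$ restricts to an element of $U$, and so vanishes on $G$. The largest divisor on which $s\in W$ vanishes is $D-B$. Hence
$$C:=D-B-G=D-Z-2G\ \ge\ 0.$$
We will show that $C=0$.

*Step 2: $C\cdot Z\le0$.* Apply Lemma 1 with $P=\mathcal O_Z(D-G)$. This is legitimate because there are only finitely many possible pairs $(Z,G)$. It shows that each $u\in H^0(Z,\mathfrak g(B))$ equals $f_ut$, where $f_u$ induces a regular section of $\mathcal O(-C)$ on the normalization of $Z_{\rm red}$.

For $u=s|_Z$, this section is nonzero on every component. Hence $C\cdot Z\le0$. It also follows that every $u\in H^0(Z,\mathfrak g(B))$ is a rational multiple of $s|_Z$.

*Step 3: $C\cdot G\le0$.* For $Y=B$ or $Z$, let $I_Y\subset\mathcal O_Y$ be the ideal generated by the entries of $s$. Let $N_Y=\mathcal Hom(I_Y,\mathcal O_Y)$. This is the sheaf of rational functions $f$ on $Y$ for which $fs$ is regular. It has three properties.

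* We have $h^0(N_B)\le h^0(B,\mathfrak g(B))$. By Step 2, $h^0(N_Z)=h^0(Z,\mathfrak g(B))$.
* The restriction $N_B\to N_Z$ has cokernel of finite length, so $h^1(N_Z)\le h^1(N_B)$.
* By Gorenstein duality, $N_Y/\mathcal O_Y=\mathcal Ext^1(\mathcal O_Y/I_Y,\mathcal O_Y)$ has the same length as $\mathcal O_Y/I_Y$. This length is no larger for $Z$ than for $B$.

Both $H^1(Z,\mathfrak g(B))$ and $H^1(B,\mathfrak g(B))$ are dual to $U$. Using the three properties in turn, we get
$$\begin{aligned}\chi(Z,\mathfrak g(B))-\chi(B,\mathfrak g(B))&\le h^0(N_Z)-h^0(N_B)\\&\le\chi(N_Z)-\chi(N_B)\\&\le\chi(\mathcal O_Z)-\chi(\mathcal O_B).\end{aligned}$$
By the sequence $0\to\mathcal O_G(-Z)\to\mathcal O_B\to\mathcal O_Z\to0$, this says that $-3\chi(\mathcal O_G(G))\le-\chi(\mathcal O_G(-Z))$. Explicitly,
$$\tfrac32\,G\cdot(D-G)\le G\cdot Z+\tfrac12\,G\cdot(G+D).$$
This rearranges to $G\cdot(D-Z-2G)\le0$, as required.

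*Step 4: conclusion.* We now have $C\cdot(D-C)=C\cdot Z+2\,C\cdot G\le0$, and $C<D$. By (4), $C=0$, that is, $G=D-B$. All of $W$ vanishes on $G$, so $W=H^0(B,\mathfrak g(B))$.

Fix a component $\Gamma$ of $Z_{\rm red}$. For $u\in H^0(B,\mathfrak g(B))$, the function $f_u$ is regular on the normalization of $\Gamma$, and hence is constant there. If $u\neq0$ this constant is nonzero, because $u$ has finitely many zeros. So $u\mapsto f_u|_\Gamma$ is an injective linear map $W\to\mathbb C$. ∎

## 4. Proof of Theorem A

By the Fact, it suffices to show that $e(V)=e$ for a general good bundle $V$. For minimal surfaces of general type, this follows from (1) and Proposition 2.

**Minimal elliptic surfaces.** The case $D=0$ is immediate. Otherwise, by Zariski's lemma, $D$ is a sum of curves $\Phi$, each of which is a fibre divided by its multiplicity. Each $\Phi$ is numerically connected of arithmetic genus 1. So a nontrivial line bundle on $\Phi$ of degree 0 on every component has no cohomology [BHPV, II.12].

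Take a general $P\in\operatorname{Pic}^0(D)$ and put $N=P^2L^{-1}$. The maps $\operatorname{Pic}^0(D)\to\operatorname{Pic}^0(\Phi)$ are onto. Hence $N^{\pm1}$ and $N^{\pm1}(D)$ are filtered by line bundles of the kind just described, and have no cohomology.

The bundle $P\oplus LP^{-1}$ on $D$ has $\mathcal End_0=\mathcal O_D\oplus N\oplus N^{-1}$. So all its small deformations with fixed determinant come from moving $P$. These split bundles therefore form a nonempty open subset of the stack of rank 2 bundles on $D$ with determinant $L|_D$.

This stack is irreducible. Indeed, after a large ample twist any such bundle has a nowhere vanishing section, so any two of them occur in the family parametrized by the vector space $\operatorname{Ext}^1_D(L(mH),\mathcal O_D(-mH))$, for $m\gg0$.

By (2), the map from $S$ to this stack is smooth. So a general $V$ restricts to one of the split bundles above. Since $q=0$, we get
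$$e(V)=h^0(\mathcal O_D(D))=p_g-1.$$

**Blow-ups.** Let $\pi:X\to X'$ contract a $(-1)$-curve $E$ to a point $x$, and use primes for objects on $X'$. Since $E\le D$, (2) shows that a general $V$ has balanced splitting type on $E$. Twisting by $\mathcal O(E)$ changes neither $\mathfrak g$ nor $\operatorname{odd}(L)$. So we may assume that $V|_E=\mathcal O\oplus\mathcal O(\delta)$ with $\delta\in\{0,1\}$.

We use the standard description of such bundles. If $\delta=0$, then $V=\pi^*V'$. If $\delta=1$, then $\ker(V\to\mathcal O_E)(E)$ is trivial on $E$, and so equals some $\pi^*V'$. In that case $V=\ker(\pi^*V'\to\mathcal O_E)$ is determined by $V'$ and a line in the fibre $V'(x)$.

In both cases the following hold.

* $R^1\pi_*\mathfrak g=0$, since the summands of $\mathfrak g|_E$ have degree at least $-1$.
* $\pi_*\mathfrak g\subset\mathfrak g'$ has colength $\delta$. For $\delta=1$ it consists of the endomorphisms preserving the line.
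* $\pi^*\mathfrak g'\subset\mathfrak g(E)$. Hence $V'$ is good and $\pi_*(\mathfrak g(K))=\mathfrak g'(K')$.

By the Leray sequence, multiplication by $\omega$ factors as
$$H^1(\mathfrak g)\twoheadrightarrow H^1(\mathfrak g')\xrightarrow{\ \omega'\ }H^1(\mathfrak g'(K'))\hookrightarrow H^1(\mathfrak g(K)),$$
and the first map has kernel of dimension $\delta$. So $e(V)=e(V')+\delta$.

Varying $V'$, and the line if $\delta=1$, gives a family of distinct bundles of dimension $h^1(\mathfrak g')+\delta=h^1(\mathfrak g)$. This family fills a neighbourhood of $V$, so we may take $V'$ general as well. Finally, $\operatorname{odd}(L)=\operatorname{odd}(L')+\delta$, and $\delta=0$ in case (E). Induction on the number of blow-ups completes the proof. ∎

## 5. Proof of Theorem B

Let $\mathcal F$ be a flat family of rank 2 torsion-free sheaves on $X$ with determinant $L$, parametrized by a smooth projective variety $T$. Up to nonzero constants, $\operatorname{ch}_2(\mathcal F)$ is the trace of the square of the Atiyah class, and the Mukai–Tyurin form on $T$ is
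$$\tau(\omega)=\int_X\operatorname{ch}_2(\mathcal F)\wedge\omega\ \in H^{2,0}(T).$$
See [HL, §§10.1, 10.3].

**Proposition 3.** *Suppose that $\tau(\omega)^{2j}\ne0$ on $T$ for every $\omega\neq0$. Then some $\mathcal F_t$ fails to be locally free at $j$ distinct points of $X$.*

*Proof.* Let $\Theta\in H^0(X,K)\otimes H^2(T,\mathcal O_T)$ be the corresponding Künneth component of $\operatorname{ch}_2(\mathcal F)$. Let $(\omega_i)$ be an $L^2$-orthonormal basis of $H^0(K)$. Since $\operatorname{ch}_2(\mathcal F)$ is real,
$$\Theta=\sum_i\omega_i\otimes\overline{\tau(\omega_i)}.$$
Choose local coordinates near a point $x_0$ outside the base locus of $|K|$. Evaluation at $x$ near $x_0$ then gives a class $\Theta(x)\in H^2(T,\mathcal O_T)$.

The class $\Theta(x_0)$ is the conjugate of $\tau(\omega)$ for $\omega=\sum\overline{\omega_i(x_0)}\,\omega_i\ne0$. By Hodge theory, $\Theta(x_0)^{2j}\neq0$. By continuity, there are distinct points $x_1,\dots,x_j$ near $x_0$ with
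$$\Theta(x_1)^2\cdots\Theta(x_j)^2\ne0. \tag{5}$$

Let $U_x\subset T$ be the open set of those $t$ for which $\mathcal F_t$ is locally free at $x$. We claim that $\Theta(x)^2$ restricts to zero on $U_x$.

By flatness, $\mathcal F$ is locally free near $\{x\}\times U_x$. View it as a deformation of the bundle $\mathcal E=\mathcal F|_{\{x\}\times U_x}$, with the two coordinates on $X$ as parameters. The components of the Atiyah class in these two directions are the Kodaira–Spencer classes $a,b\in H^1(U_x,\mathcal End\,\mathcal E)$. Thus $\Theta(x)|_{U_x}$ is a constant multiple of $\operatorname{tr}(ab)$.

The classes $a$ and $b$ are trace-free, because $\det\mathcal F$ is the exterior product of $L$ with a line bundle on $T$. Also $a^2=0$ in $H^2(U_x,\mathcal End\,\mathcal E)$. Indeed, $a^2$ is the obstruction to extending the deformation $a$ to second order, and $\mathcal F$ provides such an extension.

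Now trace-free $2\times2$ matrices of one-forms satisfy
$$\operatorname{tr}(ab)^2=\operatorname{tr}(a^2b^2). \tag{6}$$
To check this, write $a=\sum\alpha_i\sigma_i$ and $b=\sum\beta_i\sigma_i$ in terms of the Pauli matrices. Both sides equal $-8\sum_{i<l}\alpha_i\alpha_l\beta_i\beta_l$. Applying (6) to trace-free Dolbeault representatives of $a$ and $b$ proves the claim.

So $\Theta(x_i)^2$ lifts to cohomology with supports in $T\setminus U_{x_i}$. The product (5) then lifts to cohomology with supports in $\bigcap_i(T\setminus U_{x_i})$. Since the product is nonzero, this intersection is nonempty. ∎

Identity (6) is the classical chiral ring relation for $SU(2)$ of Cachazo, Douglas, Seiberg and Witten [CDSW]. The last step is the cup-length argument of Lusternik and Schnirelmann. Lowering $c_2$ by finding singular sheaves and taking double duals, as we do next, is the strategy of [O2].

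*Proof of Theorem B.* Choose $k\gg0$ such that the Euler characteristic $2\chi(\mathcal O_X)+\frac12L\cdot(L-K)-k$ is odd. Pull the universal family back to a resolution $T$ of $M_k$.

By Theorem A, $\tau(\omega)^\rho\ne0$ for all $\omega\ne0$, where $2\rho=d(k)-e$. Proposition 3 with $j=\lfloor\rho/2\rfloor$ gives a stable sheaf $\mathcal F_t$ that is singular at $j$ distinct points. Its double dual $V$ is a slope-semistable vector bundle with determinant $L$ and $c_2(V)\le k-j$. Hence
$$d(c_2(V))\le d(k)-4j\le d(k)-2\rho+2=e+2.\qquad∎$$

## 6. The printed elliptic bound for $n\le1$

This section is not needed for the proofs above. It shows that the bound $n+p_g-1$ in [Br, Theorem 2] can fail for $n=0$ and for $n=1$.

Take an elliptic surface with $p_g=1$, $q=0$ and irreducible fibres $F$, of one of the following two kinds.

* An elliptic K3 surface. Put $f=F$.
* A surface with exactly one multiple fibre $F=3f$, with $f$ smooth. An example is the double cover of a general Halphen surface of index 3, branched along the reduced multiple fibre and one smooth fibre.

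In both cases $K=F-f$. Let $L=F$ and $H=H_0+mF$, with $H_0$ ample and $m\gg0$. A nonzero effective divisor of degree at most $\frac12F\cdot H$ exists only in the second case, and it must then be $f$. The printed bound would give a semistable bundle $V$ with determinant $F$ and $c_2\le1$.

First, $H^0(V(-f))=0$. On the K3 surface this follows from semistability. In the second case, a nonzero section would give an exact sequence
$$0\to\mathcal O\to V(-f)\to I_Z(f)\to0$$
with $Z$ of length $c_2$. If $Z$ is empty, the sequence splits because $H^1(\mathcal O(-f))=0$, contradicting semistability. If $Z$ is a point, the Cayley–Bacharach condition fails, because $|K+f|=|F|$ has no base points.

Hence $h^2(V)=h^0(V(-f))=0$, and Riemann–Roch gives $h^0(V)\ge4-c_2$. A nonzero section of $V$ has no divisorial zeros, so it gives an exact sequence $0\to\mathcal O\to V\to I_Z(F)\to0$ with $Z$ of length $c_2$. Then $h^0(V)\le3-c_2$, a contradiction.
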